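# On the Instability of Fractional Reserve Banking: A Direct Proof and a Correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lee (2023) shows that low reserve requirements give a monetary economy cyclic, chaotic, and stochastic equilibria. This note proves that result, with the same thresholds, from the intermediate value theorem and compactness. Neither Sharkovskii's theorem nor the Li–Yorke theorem is used. One equation gives the two- and three-period cycles, one sign change gives cycles of every higher order, and bisection gives chaos. The argument also shows that one clause of the original statement is false: three-period cycles with two liquidity-constrained dates exist at every reserve requirement strictly below the chaos threshold.

> Period three implies chaos. — **Li and Yorke (1975)**

## 1 Introduction

Can fractional reserve banking make an economy fluctuate when its fundamentals are constant? Lee (2023) shows that it can. His main result (Propositions 2 and 4) gives two explicit thresholds for the reserve requirement. At or below the first there is a two-period cycle. At or below the second there is a three-period cycle, together with cycles of all orders and chaos. Both cycles widen as the requirement falls. His Proposition 5 adds sunspot equilibria.

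The original proof treats the two periods separately, differentiates implicitly for the comparative statics, and splits three-period cycles into cases. It then imports the hardest conclusions from Sharkovskii (1964) and Li and Yorke (1975). This note replaces that chain, including the imported theorems, with three short steps.

1. A cycle with one liquidity-constrained date solves a single monotone equation, whatever its period. This is Lee's computation, carried out once and without derivatives. A reader willing to quote Li and Yorke needs nothing more for cycles and chaos.
2. Capping the equilibrium map at the satiation level of liquidity creates an absorbing two-point orbit. One sign change then produces a cycle of any prescribed order $n\ge4$.
3. If the iterates of an interval cover a certain fixed range, so do the iterates of one of its halves. Repeated halving produces chaotic paths.

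One sentence of Lee's Proposition 4 cannot be proved, because it is false. It says that no three-period cycle has two constrained dates and one unconstrained date. Step 2 constructs such cycles, and Section 4 gives an exact example. Every other assertion of his Propositions 2, 4, and 5 is proved here for the general trading mechanism. His supplementary results on bubbles and unsecured credit are not treated.

**Related Literature** The model is Lee's and builds on Lagos and Wright (2005), Berentsen, Camera, and Waller (2007), and Gu and Wright (2016). Lagos and Wright (2003) find cycles, chaos, and sunspots in such an economy without banks. The sunspot argument below is the standard one (Azariadis and Guesnerie, 1986), which Lee also uses.

The usual proof that period three forces all periods builds a chain of subintervals, each mapped exactly onto the next (Li and Yorke, 1975). Step 2 needs no such chain. The closest work I know is Du (2007), who gives proofs of Sharkovskii's theorem by direct use of the intermediate value theorem and by truncating the map. The idea in Step 3 of prescribing visits to intervals comes from Li and Yorke. Standard constructions code a whole tree of intervals by binary sequences (see Du, 2006), whereas Step 3 uses one nested sequence. I do not know an earlier source for the cap or the bisection in this form, but both are elementary and I claim no priority.

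The equilibrium map runs backward in time. Gardini et al. (2009) and Stockman (2016) study what such maps imply for forward paths, the latter through inverse limits. Here one construction handles both directions. Finally, the appearance of cycles in pairs at a kink, which lies behind the correction, is familiar from border-collision bifurcations. See Sushko, Gardini, and Matsuyama (2016) for an economic application of that theory.

Section 2 recalls the model, Section 3 states the results, Section 4 gives the counterexample, and Section 5 closes. Appendix A contains the proofs.

## 2 Model

An agent becomes a buyer with probability $\sigma\in(0,1)$ and then meets a seller with probability $\alpha\in(0,1]$. Banks lend to buyers subject to a reserve requirement $\chi>0$. The stationary nominal interest rate is $i>0$. Write

$$R=1+i,\qquad A=\alpha\sigma+\frac{\alpha(1-\sigma)}{\chi}.$$

Lee's results are statements about the law of motion for a buyer's real balances,

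$$z_t=f(z_{t+1}),\qquad f(z)=\frac zR\,[1+A\,L(z)].\tag{1}$$

The real money stock is a constant multiple of $z_t$. Bounded positive solutions of (1) therefore satisfy transversality and are monetary equilibria.

Let $p^*>0$ be the payment that buys the efficient quantity. A date is *constrained* if $z_t<p^*$. As in Lee's proofs, the liquidity premium $L$ is continuous on $(0,\infty)$, strictly decreasing on $(0,p^*]$, and zero on $[p^*,\infty)$. In particular,

$$f(z)=z/R\qquad\text{for }z\ge p^*.\tag{2}$$

Differentiability is not required. A remark at the end of Appendix A allows $L$ to jump at $p^*$, as it can under generalized Nash bargaining.

A monetary steady state $z_s$ solves $L(z_s)=(R-1)/A$, so there is at most one. An *$n$-period cycle* is an orbit of $f$ with least period $n$, listed in increasing order as $z_1<\dots<z_n$. By (2), every cycle has a constrained date.

Put $\ell=L(p^*/R)>0$. For $n\ge2$, define

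$$\chi_n=\frac{(1-\sigma)\alpha\ell}{R^n-1-\sigma\alpha\ell}$$

if the denominator is positive, and $\chi_n=\infty$ otherwise. The fractions for $n=2$ and $n=3$ are Lee's thresholds $\bar\chi_m$ and $\hat\chi_m$. Substituting for $A$ gives

$$\chi\le\chi_n\iff A\ell\ge R^n-1\iff f(p^*/R)\ge R^{n-2}p^*.\tag{3}$$

The same equivalences hold with strict inequalities. Note that $\chi_3\le\chi_2$.

## 3 Results

The first result describes all cycles with a single constrained date.

**Proposition 1 (Monetary Cycles).** *Let $n\ge2$. An $n$-period cycle with $z_1<p^*\le z_2<\dots<z_n$ exists if and only if $\chi\le\chi_n$. In that case it is unique, the steady state exists, and $p^*/R\le z_1<z_s<p^*$. Lowering $\chi$ strictly increases $z_n-z_1$.*

**Proof.** In Appendix A.

The cases $n=2$ and $n=3$ give the existence and amplitude claims in Lee's Propositions 2 and 4. Since $\chi_n\to0$, a fixed reserve requirement supports only finitely many of these cycles. The remaining periods come from the opposite pattern, with a single unconstrained date.

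**Proposition 2 (Cycles of All Orders).** *If $\chi\le\chi_3$, then for every $n\ge4$ there is an $n$-period cycle with $z_1<\dots<z_{n-1}<p^*<z_n$. If $\chi<\chi_3$, there is also one for $n=3$.*

**Proof.** In Appendix A.

Together, Propositions 1 and 2 give every period whenever $\chi\le\chi_3$. The last sentence of Proposition 2 refutes the nonexistence clause of Lee's Proposition 4.

**Definition 1 (Scrambled Paths).** A family of sequences is *scrambled* if, for any two of its members $z$ and $z'$ and any periodic sequence $y$,

$$\liminf_t|z_t-z'_t|=0,\qquad \limsup_t|z_t-z'_t|>0,\qquad \limsup_t|z_t-y_t|>0.$$

**Proposition 3 (Chaos).** *If $\chi\le\chi_3$, there is an uncountable family of bounded positive solutions $(z_t)_{t\in\mathbb Z}$ of (1) that is scrambled both as $t\to-\infty$ and as $t\to+\infty$.*

**Proof.** In Appendix A.

Because $z_{-t}=f^t(z_0)$, the statement for $t\to-\infty$ is the Li–Yorke chaos that Lee asserts. The statement for $t\to+\infty$ says that equilibria are also chaotic in calendar time.

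Now let a two-state Markov sunspot remain in state $S$ with probability $\zeta_S$. A *stationary sunspot equilibrium* consists of balances $z^1<z^2$ and probabilities $\zeta_1,\zeta_2\in(0,1)$ such that

$$z^1=\zeta_1f(z^1)+(1-\zeta_1)f(z^2),\qquad z^2=(1-\zeta_2)f(z^1)+\zeta_2f(z^2).\tag{4}$$

**Proposition 4 (Sunspots).** *If $\chi<\chi_2$ or $f'(z_s)<-1$, there is a stationary sunspot equilibrium with $\zeta_1+\zeta_2<1$.*

**Proof.** In Appendix A.

Lee's text uses the threshold $\bar\chi_m=\chi_2$ here, while his Proposition 5 prints $\chi_m=\alpha\eta(1-\sigma)/[\eta(1-\alpha\sigma)+(2-\eta)R]$. The latter belongs to the special case $L=u'-1$ with constant relative risk aversion $\eta$. In that case $f'(z_s)=1-\eta(A+i)/R$, and $0<\chi<\chi_m$ implies $\eta(A+i)>2R$. Both readings are therefore covered.

## 4 Numerical Example

Let buyers make take-it-or-leave-it offers to sellers with cost $c(q)=q$. Let utility be $u(q)=2q-q^2/2$ for $q\le1$ and $u(q)=3/2+\log q$ for $q\ge1$. Then $p^*=1$ and $L(z)=1-z$ on $(0,1]$.

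Take $\alpha=1$, $\sigma=1/3$, $i=1$, and $\chi=1/21<\chi_3=2/41$. Then $A=43/3$, and

$$f(z)=\frac{z(46-43z)}6\quad(z\le1),\qquad f(z)=\frac z2\quad(z\ge1).$$

Substitution verifies two three-period cycles:

$$\tfrac{22}{43}\mapsto\tfrac{88}{43}\mapsto\tfrac{44}{43}\mapsto\tfrac{22}{43},\qquad\qquad\tfrac{28}{43}\mapsto\tfrac{84}{43}\mapsto\tfrac{42}{43}\mapsto\tfrac{28}{43}.$$

The first is the cycle of Proposition 1. The second has $z_1<z_2<p^*<z_3$, the pattern that Lee rules out.

The example also locates the faulty step. The original proof observes that the positive fixed point $\tilde z$ of $f/R$ lies below $z_s$. It infers that every solution of $z_1=f(z_2)$ and $z_2=f(z_1)/R$ has $z_1>z_2$. Here $\tilde z=34/43<z_s=40/43$, yet $(z_1,z_2)=(28/43,\,42/43)$ solves both equations.

## 5 Conclusion

Lee's instability result rests on two facts. Money is only a store of value above $p^*$, and a low reserve requirement makes $f(p^*/R)$ large. These facts yield cycles, chaos, and sunspots directly. Correcting the nonexistence clause reinforces his economic conclusion, since the economy has more cycles than the original statement allows.

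## Appendix A: Proofs

Measure balances in units of $p^*$, so that $p^*=1$.

**Proof of Proposition 1.** In such a cycle, (2) shows that $z_2/R<\dots<z_n/R$ are points of the cycle below $z_n$. Hence they are $z_1,\dots,z_{n-1}$, and $f(z_1)=z_n$. The cycles in question are thus exactly the sets $\{x,Rx,\dots,R^{n-1}x\}$ with $1/R\le x<1$ and $f(x)=R^{n-1}x$, that is,

$$L(x)=\frac{R^n-1}{A}.\tag{5}$$

On $[1/R,1]$, $L$ falls continuously and strictly from $\ell$ to $0$. By (3), a solution exists exactly when $\chi\le\chi_n$, and it is unique. The steady state solves (5) with $n=1$, so it exists and lies in $(x,1)$. Lowering $\chi$ raises $A$, hence $x$, hence $z_n-z_1=(R^{n-1}-1)x$. ∎

**Proof of Proposition 2.** By (3), $f(1/R)\ge R>1$. So the capped map $g=\min\{f,1\}$ swaps the two points of $P=\{1/R,1\}$ and is constant near $1/R$. Define

$$\Phi(x)=f\big(g^{n-2}(x)\big)-Rx.$$

For $x\in(1/R,1)$ we have $1<Rx<R$, and therefore

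$$g^{n-2}(x)=1\ \Rightarrow\ \Phi(x)<0,\qquad g^{n-2}(x)=1/R\ \Rightarrow\ \Phi(x)>0.\tag{6}$$

If $n\ge4$, then $g^{n-2}$ is constant near each point of $P$ and permutes $P$, so both cases of (6) occur. If $n=3$ and $\chi<\chi_3$, then $\Phi(1/R)=1/R-1<0$ and $\Phi(1)=f(1/R)-R>0$. Either way, $\Phi$ has a zero $x\in(1/R,1)$.

By (6), $g^{n-2}(x)\notin P$. Since $g(P)=P$, none of $x,g(x),\dots,g^{n-2}(x)$ lies in $P$. The cap therefore never binds, and $f^k(x)=g^k(x)<1$ for $0\le k\le n-2$. Now $\Phi(x)=0$ gives $f^{n-1}(x)=Rx>1$, and (2) gives $f^n(x)=x$. Exactly one of $x,\dots,f^{n-1}(x)$ exceeds $1$, so the least period is $n$. ∎

**Proof of Proposition 3.** Let $I=[1/R,1]$, $J=[1,R]$, $X=I\cup J$, and $E=[1/R,z_s]$. Call a compact interval $K\subset X$ *spreading* if $f^m(K)\supset X$ for all large $m$. This holds as soon as some iterate of $K$ contains a spreading interval. Since $f(1/R)\ge R$,

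$$f(I)\supset X\supset I,\qquad f(J)=I,\qquad f(E)\supset[z_s,R]\supset J.$$

So $I$, $J$, and $E$ are spreading.

*Step 1: Every spreading interval has a spreading half.* Let $f^m(K)\supset X$, and let $c$ be the midpoint of $K$. If $f^m(c)\le1$, take a half containing a point that $f^m$ sends to $R$. Its image contains $J$. Otherwise take a half containing a point sent to $1/R$. Its image contains $I$. Repeated halving gives spreading intervals $J=K_0\supset K_1\supset\cdots$ whose lengths tend to zero.

*Step 2: Construct the paths.* Fix dates $0=t_0<t_1<\cdots$, with $t_j$ divisible by $j!$, so far apart that the images of $E$ and $K_{j+1}$ under $F_j=f^{t_{j+1}-t_j}$ both contain $X$. List the rationals in $(0,1)$ as $r_0,r_1,\dots$. For $\theta\in(0,1)$, put

$$B_j=K_j\ \text{ if }r_j>\theta,\qquad B_j=E\ \text{ otherwise}.$$

Then $F_j(B_j)\supset B_{j+1}$ and $F_j(B_{j+1})\supset B_j$.

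By the first inclusion, the nested compact sets $\{x\in B_0:f^{t_j}(x)\in B_j\text{ for all }j\le N\}$ are nonempty. Choose $z_0$ in their intersection and set $z_{-t}=f^t(z_0)$. By the second inclusion, choose successively $z_{t_{j+1}}\in B_{j+1}$ with $F_j(z_{t_{j+1}})=z_{t_j}$, and fill in the intermediate dates using (1). This gives a solution $z^\theta$ with $z^\theta_{\pm t_j}\in B_j$ for every $j$.

The solution is bounded. Indeed, $f(z)\ge z$ for $z\le z_s$, and $f(z)\ge a:=z_s/R$ for $z\ge z_s$. With $M=\max_{[a,1]}f\ge R$, it follows from (2) that $f$ maps $[a,M]\supset X$ into itself. Every $z^\theta_t$ is an iterate of a point of $X$.

*Step 3: The paths are scrambled.* Let $\theta<\theta'$ and consider the dates $\pm t_j$, with either sign.

- Infinitely many $r_j$ exceed $\theta'$. At those dates both paths lie in $K_j$, so $\liminf|z^\theta_t-z^{\theta'}_t|=0$.
- Infinitely many $r_j$ lie in $(\theta,\theta')$. At those dates one path lies in $J$ and the other in $E$, so $\limsup|z^\theta_t-z^{\theta'}_t|\ge1-z_s>0$. In particular, the paths are distinct.
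- A periodic sequence $y$ is eventually constant along these dates, because $j!$ divides $t_j$. Along the same dates $z^\theta$ visits both $E$ and $J$ infinitely often, so $\limsup|z^\theta_t-y_t|\ge(1-z_s)/2$. ∎

**Proof of Proposition 4.** It suffices to find balances with $f(z^2)<z^1<z^2<f(z^1)$. Then

$$\zeta_1=\frac{z^1-f(z^2)}{f(z^1)-f(z^2)},\qquad \zeta_2=\frac{f(z^1)-z^2}{f(z^1)-f(z^2)}$$

are positive, sum to less than one, and solve (4). If $\chi<\chi_2$, then $f(1/R)>1$ by (3), so take $z^2=1$ and $z^1$ slightly above $1/R$. If $f'(z_s)<-1$, take $z^1=z_s-\varepsilon$ and $z^2=z_s+\varepsilon$ for small $\varepsilon>0$. ∎

**Remark (a jump at $p^*$).** Suppose $L$ is continuous and strictly decreasing on $(0,1)$ and zero on $[1,\infty)$, but $L(1^-)<0$. Assume $\ell>0$, since otherwise Lee's intervals $(0,\bar\chi_m]$ and $(0,\hat\chi_m]$ are empty. The proofs of Propositions 1 and 4 still apply, because $L$ takes each value in $(0,\ell]$ exactly once on $[1/R,1)$ and $f$ is continuous at $1/R$.

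For Propositions 2 and 3, let $b$ be the first point of $(z_s,1)$ with $f(b)=1/R$, and redefine $f$ as $1/R$ on $[b,1]$. The new map is continuous and has every property used in those two proofs. Its two-sided solutions that avoid the value $1/R$ never enter $[b,1]$, so they solve the original equation. The cycles of Proposition 2 avoid $1/R$. In Proposition 3, at most one path equals $1/R$ at any given date, since two such paths would agree at all earlier dates. Discarding these countably many paths leaves an uncountable scrambled family.
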